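# Finite dimensional representations of DAHA and boundary values : the spherical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Varagnolo and Vasserot on finite dimensional simple spherical modules of rational double affine Hecke algebras, and we recover the Langlands parameters of these modules. The proof rests on a distribution whose Fourier transform is a positive measure.

## Introduction

Cherednik's double affine Hecke algebra (DAHA) $\mathbf H_c$ has a trigonometric degeneration $\mathbf H'_c$ and a rational one $\mathbf H''_c$. The latter acts on polynomials by Dunkl operators, and this representation has a simple top $\mathbf L''_c$. Varagnolo and Vasserot proved in [VV, thm. 2.8.1] that $\mathbf L''_c$ is finite dimensional exactly when $c$ is a negative rational number whose denominator is the order of a regular elliptic element of the Weyl group. They also identified the corresponding DAHA module with the simple module $L_{h_c,0}$ attached in [V] to the zero nilpotent orbit. We give a new proof of both assertions, see Theorems 2.2.2 and 2.5.1.

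The argument in [VV] uses the homology of affine Springer fibers, the Fourier–Sato transform and an induction theorem. This geometry was developed further in [OY]. Two other proofs of the first assertion are known to us. Griffeth and Juteau [GJ] use the KZ functor and the Bezrukavnikov–Etingof functors. Etingof [E2] studies the meromorphic continuation of the distribution $\prod_{a>0}|a|^{2c}$. He needs the exact order of its poles, for the Weyl group and all its parabolic subgroups, and he reads them off the Macdonald–Mehta formula, a theorem of Opdam [O].

Our proof is closest to Etingof's, but it needs neither that formula nor any continuation in $c$. For $c<0$ we take the sum, over all Weyl chambers, of the boundary values
$$\Theta=\sum_{w\in W_0}\ \prod_{a\in w\Delta_0^+}(0^+-ia)^{2c}.$$
It has three properties.

1. By Euler's integral for the Gamma function, each term is the Fourier transform of a positive measure. So the terms cannot cancel globally, and $\Theta\ne0$.
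2. By an integration by parts, $\Theta$ vanishes on the image of the Dunkl operators. Hence $\mathbf L''_c$ is the space of polynomial multiples of $\Theta$.
3. Near a point $p$ the phases of the terms add up to $Q_p(e^{2i\pi c})$, where $Q_p$ is the Poincaré polynomial of $W_0$ divided by that of the stabilizer of $p$.

Thus $\mathbf L''_c$ is finite dimensional iff $Q_p(e^{2i\pi c})=0$ for all $p\neq0$. Springer's theory converts this condition into ellipticity in a few lines. The Langlands parameter is then detected by one weight, which lies in the closed fundamental alcove.

Several ideas are borrowed. Comparing $\mathbf L''_c$ with a distribution, and localizing the latter at a point, is the plan of [E2], which builds on Dunkl's Gaussian integral [D]. That a shift of contour produces the Poincaré polynomial is observed in [E1, prop. 4.8], where the shift is credited to Cherednik. In [FHV, sec. 4] the shifted integral is evaluated by means of the Macdonald–Mehta formula. As far as we know, the use of positivity in place of this evaluation is new.

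Theorem 2.2.2 relies only on the definition of $\mathbf H''_c$ and its polynomial representation, textbook facts on distributions and reflection groups, and Springer's theorem 1.1.1. To state Theorem 2.5.1 one needs the functors of Cherednik and Lusztig and the parametrization in [V]. We recall them in sections 2.3 and 2.4. They play no part in deciding finite dimensionality. From [VV] we take only definitions and normalizations.

## Notation

Let $V$ be a Euclidean space of dimension $n\geq 1$, with scalar product $x\cdot y$, extended bilinearly to $V_{\mathbb C}$. A vector $a$ is also viewed as the linear function $a(x)=a\cdot x$ in the ring $\mathbb C[V]$ of polynomial functions. The action of a group element $w$ on a function $f$ is written ${}^wf$.

Let $\Delta_0\subset V$ be a reduced irreducible root system of rank $n$. Write $\Delta_0^+$ for the positive roots, $W_0$ for the Weyl group, $\ell$ for the length, and $s_a$, $\check a$ for the reflection and the coroot of $a$. Let $\check\rho$ be half the sum of the positive coroots. We scale the product so that the highest root $\theta$ satisfies $\theta\cdot\theta=2$. A point of $V$ is dominant if it lies in the closed fundamental chamber.

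For $c\in\mathbb C$ and $y\in V$ the Dunkl operator is
$$D_y=\partial_y+c\sum_{a\in\Delta_0^+}\frac{a\cdot y}{a}\,(1-s_a).$$
The sign of $c$ is that of [VV], and is opposite to that of [E2]. When we write $c=k/m$, the integers $k,m$ are coprime and $m>0$.

Put $\gamma(x)=e^{-x\cdot x/2}$. For a Schwartz function $\psi$ put $\hat\psi(\lambda)=\int_V\psi(x)e^{i\lambda\cdot x}dx$. We use two standard facts. The space $\mathbb C[V]\gamma$ is dense in the Schwartz space [RS, appendix to sec. V.3]. A distribution supported at $0$ is a finite combination of derivatives of the Dirac mass [Ho, thm. 2.3.4].

## Contents

1. A distribution attached to a root system
   - 1.1. Elliptic numbers
   - 1.2. Boundary values
   - 1.3. The distribution $\Theta$
2. Finite dimensional spherical modules
   - 2.1. Reminder on the rational DAHA
   - 2.2. The top of the polynomial representation
   - 2.3. Reminder on the DAHA and its simple modules
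   - 2.4. From $\mathbf H''$ to $\mathbf H$
   - 2.5. Classification

## 1. A distribution attached to a root system

### 1.1. Elliptic numbers

A vector of $V_{\mathbb C}$ is regular if it lies on no root hyperplane. An element of $W_0$ is *regular* if it has a regular eigenvector, and *elliptic* if $1$ is not one of its eigenvalues. Let $\mathrm{EN}$ be the set of orders of the regular elliptic elements.

Fix a primitive $m$-th root of unity $\varpi$. Let $V(w)\subset V_{\mathbb C}$ be the $\varpi$-eigenspace of $w$. For a finite reflection group $G$ on $V$, let $n_m(G)$ be the number of its $n$ degrees which are divisible by $m$. The following is [S, thm. 3.4(i), thm. 4.2].

**1.1.1. Theorem.** *(a) We have $\max_{w\in G}\dim V(w)=n_m(G)$.*

*(b) If $w\in W_0$ and $V(w)$ contains a regular vector, then $w$ has order $m$, and the elements $w'\in W_0$ with $\dim V(w')=n_m(W_0)$ are exactly the conjugates of $w$.*

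Let $p$ be dominant. Let $\Delta_p$ be the set of roots vanishing at $p$, and put $\Delta_p^+=\Delta_p\cap\Delta_0^+$. The stabilizer $W_p\subset W_0$ of $p$ is the Weyl group of $\Delta_p$. Put $W^p=\{v\in W_0\,;\ \Delta_p^+\subset v\Delta_0^+\}$. Each $w\in W_0$ is uniquely a product $uv$ with $u\in W_p$ and $v\in W^p$, and then $\ell(w)=\ell(u)+\ell(v)$. So the product formula for Poincaré polynomials gives
$$Q_p(z):=\sum_{v\in W^p}z^{\ell(v)}=\prod_{j=1}^n\frac{1-z^{d_j}}{1-z^{d_{p,j}}},\tag{1.1.2}$$
where $d_j$ and $d_{p,j}$ are the degrees of $W_0$ and $W_p$ on $V$. See [Hu, sec. 1.10–1.12, 3.15].

**1.1.3. Lemma.** *We have $m\in\mathrm{EN}$ iff $Q_p(\varpi)=0$ for every dominant $p\ne0$.*

*Proof :* Call $w\in W_0$ *maximal* if $\dim V(w)=n_m(W_0)$. By 1.1.2 the order of vanishing of $Q_p$ at $\varpi$ is $n_m(W_0)-n_m(W_p)$. So, by 1.1.1(a), we have $Q_p(\varpi)\neq0$ iff $W_p$ contains a maximal element. An element fails to be elliptic iff it is conjugate into $W_p$ for some dominant $p\ne0$. Hence we must show that $m\in\mathrm{EN}$ iff all maximal elements are elliptic.

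Let $w$ be regular elliptic of order $m$. By 1.1.1(b) its eigenvalue on a regular eigenvector has order $m$. Replacing $w$ by another generator of the group $\langle w\rangle$, we may assume that this eigenvalue is $\varpi$. Then all maximal elements are conjugate to $w$, so they are elliptic.

Conversely, assume that all maximal elements are elliptic, and let $w$ be one of them. The roots vanishing on $V(w)$ form a $w$-stable root system $\Sigma$, with positive system $\Sigma^+=\Sigma\cap\Delta_0^+$. Choose $u$ in the Weyl group of $\Sigma$ such that $uw\Sigma^+=\Sigma^+$. Since $u$ is the identity on $V(w)$, the element $uw$ is maximal, hence elliptic. But it fixes the sum of the roots in $\Sigma^+$. Therefore $\Sigma$ is empty, and $V(w)$ contains a regular vector. So $w$ is regular elliptic, and its order is $m$. $\square$

**1.1.4. Remark.** A uniform proof of this lemma was given by Griffeth in the appendix to [E2]. The first implication above is proved as he does. For the converse he uses two results of Lehrer and Michel on codegrees, which the choice of $u$ avoids.

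### 1.2. Boundary values

In sections 1.2 and 1.3 the number $c$ is real and negative. Let $S\subset\Delta_0$ be a subset such that the cone $C_S=\{y\in V\,;\ a(y)>0,\ \forall a\in S\}$ is not empty. On the tube $V+iC_S$ consider the holomorphic function
$$F_S(z)=\prod_{a\in S}(-i\,a(z))^{2c},$$
with principal branches. For $r=(r_a)\in\mathbb R_{>0}^S$ put
$$\lambda_r=\sum_{a\in S}r_a\,a,\qquad d\mu_S(r)=\prod_{a\in S}\frac{r_a^{-2c-1}\,dr_a}{\Gamma(-2c)}.$$
Since $c<0$, the measure $\mu_S$ is positive, finite on bounded sets, and of polynomial growth. Euler's integral, applied to each factor of $F_S$, gives the absolutely convergent representation
$$F_S(z)=\int e^{i\lambda_r\cdot z}\,d\mu_S(r).\tag{1.2.1}$$
Pairing $\lambda_r$ with a point of $C_S$ shows that $\sum_a r_a\le\mathrm{const}\cdot|\lambda_r|$. Therefore $\psi\mapsto\int|\hat\psi(\lambda_r)|\,d\mu_S(r)$ is a continuous seminorm on the Schwartz space, and
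$$\langle\eta_S,\psi\rangle=\int\hat\psi(\lambda_r)\,d\mu_S(r)$$
defines a tempered distribution $\eta_S$ on $V$. We have $\eta_\emptyset=1$, and ${}^w\eta_S=\eta_{wS}$ for $w\in W_0$.

**1.2.2. Lemma.** *Let $y\in C_S$.*

*(a) We have $\langle\eta_S,\gamma\rangle>0$.*

*(b) The functions $x\mapsto F_S(x+i\varepsilon y)$, $\varepsilon>0$, form an equicontinuous family of distributions, which tends to $\eta_S$ as $\varepsilon\to0$. In particular $\eta_S$ is homogeneous, and it is invariant under the translations orthogonal to $S$.*

*(c) If $\psi\in\mathbb C[V]\gamma$ then $\langle\eta_S,\psi\rangle=\int_{V+iy}F_S(z)\psi(z)\,dz$.*

*Proof :* Part (a) holds because $\hat\gamma>0$. By 1.2.1 and Fubini's theorem,
$$\int_VF_S(x+i\varepsilon y)\,\psi(x)\,dx=\int\hat\psi(\lambda_r)\,e^{-\varepsilon\lambda_r\cdot y}\,d\mu_S(r).$$
This is bounded by the seminorm above, and (b) follows by dominated convergence. For $\psi\in\mathbb C[V]\gamma$, Cauchy's theorem gives $\hat\psi(\lambda)=\int_{V+iy}\psi(z)e^{i\lambda\cdot z}dz$. Insert this in the definition of $\eta_S$. Then Fubini's theorem and 1.2.1 give (c). $\square$

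### 1.3. The distribution $\Theta$

For each dominant $p$ put
$$\Theta_p=\sum_{u\in W_p}\eta_{u\Delta_p^+},\qquad\text{and}\qquad\Theta=\Theta_0=\sum_{w\in W_0}\eta_{w\Delta_0^+}.$$
These are tempered distributions on $V$, and $\Theta$ is $W_0$-invariant. Put $\varpi=e^{2i\pi c}$.

**1.3.1. Proposition.** *(a) The support of $\Theta_p$ contains $p$. In particular $\Theta\ne0$.*

*(b) We have $\langle\Theta,D_y\psi\rangle=0$ for all $y\in V$ and $\psi\in\mathbb C[V]\gamma$.*

*(c) A dominant point $p$ lies in the support of $\Theta$ iff $Q_p(\varpi)\ne0$.*

*Proof :* (a) By 1.2.2(a) we have $\langle\Theta_p,\gamma\rangle>0$, so the support is not empty. By 1.2.2(b) it is a closed cone which is stable under translation by $p$. So it contains $0$, hence $p$.

(b) Write $F$, $\eta$ for $F_{\Delta_0^+}$, $\eta_{\Delta_0^+}$. Since ${}^w(D_y\psi)=D_{wy}({}^w\psi)$, we have
$$\langle\Theta,D_y\psi\rangle=\Big\langle\eta,\sum_{w\in W_0}D_{wy}({}^w\psi)\Big\rangle.$$
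For each root $a$, the substitution $w\mapsto s_aw$ gives
$$\sum_w(a\cdot wy)\,{}^{s_aw}\psi=-\sum_w(a\cdot wy)\,{}^w\psi.$$
We also have $\partial_yF=2cF\sum_{a\in\Delta_0^+}(a\cdot y)/a$. Hence, on the tube,
$$F\sum_wD_{wy}({}^w\psi)=F\sum_w\Big(\partial_{wy}+2c\sum_{a\in\Delta_0^+}\frac{a\cdot wy}{a}\Big){}^w\psi=\sum_w\partial_{wy}(F\,{}^w\psi).$$
On $V+i\check\rho$ the function $F$ and each of its derivatives are bounded. So there the right hand side is a sum of derivatives of Schwartz functions, and its integral is zero. Now apply 1.2.2(c).

(c) Let $B$ be an open ball centered at $p$ on which no root outside $\Delta_p$ vanishes. The function
$$G=\prod_{a\in\Delta_0^+\setminus\Delta_p}(-ia)^{2c}$$
is smooth and nowhere zero on $B$.

Let $w=uv$ with $u\in W_p$ and $v\in W^p$. Then $w\Delta_0^+=u\Delta_p^+\sqcup S$, where $S$ contains exactly one root from each pair $\pm a$ outside $\Delta_p$. Since $u$ fixes $p$, the sets $S$ and $v\Delta_0^+$ contain the same number of roots with $a(p)<0$. This number is $\ell(v)$, because $v\Delta_0^+$ contains $\ell(v)$ negative roots and none of them lies in $\Delta_p$.

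For $r>0$ we have $(ir)^{2c}=\varpi\,(-ir)^{2c}$. Thus, with $y=w\check\rho$, the function $F_S(x+i\varepsilon y)$ tends to $\varpi^{\ell(v)}G$ in $C^\infty(B)$. Since $F_{w\Delta_0^+}=F_S\,F_{u\Delta_p^+}$, part (b) of 1.2.2 gives
$$\eta_{w\Delta_0^+}=\varpi^{\ell(v)}\,G\,\eta_{u\Delta_p^+}\quad\text{on }B.$$
Summing over $u$ and $v$, we get $\Theta=Q_p(\varpi)\,G\,\Theta_p$ on $B$. So (c) follows from (a). $\square$

**1.3.2. Example.** In type $A_1$ the distribution $\Theta$ is, up to a positive factor, the Fourier transform of $|\lambda|^{-2c-1}$. It is supported at $0$ iff this function is a polynomial, that is, iff $c=k/2$ with $k$ odd. Then $\Theta$ is a multiple of the derivative of order $|k|-1$ of the Dirac mass, and $\mathbb C[V]\Theta$ has dimension $|k|$.

## 2. Finite dimensional spherical modules

### 2.1. Reminder on the rational DAHA

Let $c\in\mathbb C$. The rational DAHA $\mathbf H''_c$ is the algebra of operators on $\mathbb C[V]$ generated by $W_0$, the multiplications by polynomials, and the $D_y$. See [EG, sec. 4]. The module $\mathbf P''_c=\mathbb C[V]$ is the polynomial representation. It is the universal module generated by a $W_0$-invariant vector killed by all the $D_y$.

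Let $(e_j)$ be an orthonormal basis of $V$. Put $D_j=D_{e_j}$ and $D^2=\sum_jD_j^2$. Let $E$ be the operator which multiplies a homogeneous polynomial by its degree. The definition of $D_y$ gives
$$D_y(gf)=gD_yf+(\partial_yg)f+c\sum_{a\in\Delta_0^+}(a\cdot y)\,\frac{g-{}^{s_a}g}{a}\,{}^{s_a}f,\tag{2.1.1}$$
$$\sum_je_jD_j=E+c\sum_{a\in\Delta_0^+}(1-s_a),\qquad\sum_jD_je_j=E+n+c\sum_{a\in\Delta_0^+}(1+s_a).\tag{2.1.2}$$
By 2.1.1 we have $[D_j,|x|^2]=2e_j$. So 2.1.2 yields the usual $\mathfrak{sl}_2$ relation
$$[D^2,|x|^2]=4E+2n+4c\,|\Delta_0^+|.\tag{2.1.3}$$
By 2.1.2 the operator $E$ belongs to $\mathbf H''_c$. Hence a proper submodule of $\mathbf P''_c$ is a graded ideal which is zero in degree $0$. So there is a largest proper submodule $J_c$. Put $\mathbf L''_c=\mathbf P''_c/J_c$.

### 2.2. The top of the polynomial representation

**2.2.1. Proposition.** *If $c<0$ then $J_c=\{f\in\mathbb C[V]\,;\ f\Theta=0\}$. Hence $\mathbf L''_c\simeq\mathbb C[V]\Theta$ as a module over $\mathbb C[V]\rtimes W_0$.*

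*Proof :* Let $I$ be the right hand side. It is a $W_0$-stable ideal, and it is proper by 1.3.1(a). Put $\phi(f)=\langle\Theta,f\gamma\rangle$. By density, $f\in I$ iff $\phi(gf)=0$ for all $g\in\mathbb C[V]$. Since $D_y(f\gamma)=(D_yf-yf)\gamma$, part (b) of 1.3.1 reads
$$\phi(D_yf)=\phi(yf).$$

Let $f\in I$ and $g\in\mathbb C[V]$. By 2.1.1 we have $D_y(gf)-gD_yf\in I$. So $\phi(gD_yf)=\phi(ygf)=0$. Thus $I$ is a submodule, and $I\subset J_c$.

Conversely, let $f\in J_c$ be homogeneous of degree $d>0$. Since $\phi$ is $W_0$-invariant, 2.1.2 gives
$$d\,\phi(f)=\sum_j\phi(e_jD_jf)=\phi(D^2f).$$
Here $D^2f$ lies in $J_c$ and has lower degree. By induction $\phi$ vanishes on $J_c$. As $J_c$ is an ideal, we get $J_c\subset I$. $\square$

**2.2.2. Theorem.** *The module $\mathbf L''_c$ is finite dimensional iff $c=k/m$ with $k<0$ and $m\in\mathrm{EN}$.*

*Proof :* If $\mathbf L''_c$ is finite dimensional, the commutator 2.1.3 has trace zero on it. The eigenvalues of $E$ are integers $\geq0$, so $c$ is a negative rational number. We may therefore assume that $c=k/m<0$. Then $\varpi=e^{2i\pi c}$ is a primitive $m$-th root of unity.

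The graded ideal $J_c$ has finite codimension iff it contains all homogeneous polynomials of large degree. By 2.2.1 this holds iff $\Theta$ is supported at $0$. Since $\Theta$ is $W_0$-invariant, 1.3.1(c) shows that this holds iff $Q_p(\varpi)=0$ for all dominant $p\neq0$. By 1.1.3 this means that $m\in\mathrm{EN}$. $\square$

### 2.3. Reminder on the DAHA and its simple modules

From now on $c=k/m\neq0$. Fix $q\in\mathbb C^\times$ which is not a root of unity, and fix a logarithm of $q$. Then $q^r$ is not a root of unity for any rational $r\neq0$. Put $t=q^{-c/2}$ and $p_c=-c\check\rho$.

Let $X_0$ and $Y_0$ be the weight lattice and the coroot lattice. The affine Weyl group $W=W_0\ltimes Y_0$ acts on $V$, and affine roots are affine functions on $V$. The simple ones are the simple roots $\alpha_1,\dots,\alpha_n$ and $\alpha_0=1-\theta$, with reflections $s_0,\dots,s_n$. The closed fundamental alcove is $\bar{\mathcal A}=\{p\,;\ \alpha_i(p)\ge0,\ \forall i\}$.

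We realize the affine weight lattice $X=X_0\oplus\mathbb Z\delta\oplus\mathbb Z\omega_0$ inside $\mathbb C[V]$ by setting
$$\delta=1,\qquad\omega_0=-|x|^2/2.$$
This is $W$-equivariant. Indeed $\omega_0$ is $W_0$-invariant, and $s_0x=x+\alpha_0(x)\theta$ gives ${}^{s_0}\omega_0=\omega_0-\alpha_0$.

The algebra $\hat{\mathbf H}_c$ has generators $t_0,\dots,t_n$ and $x_\lambda$, $\lambda\in X$. The $t_i$ satisfy the braid relations of $W$ and $(t_i-t)(t_i+t^{-1})=0$. The other relations are $x_\lambda x_\mu=x_{\lambda+\mu}$, $x_\delta=q$, and
$$t_i\,x_\lambda-x_{s_i\lambda}\,t_i=(t-t^{-1})\,\frac{x_\lambda-x_{s_i\lambda}}{1-x_{-\alpha_i}}.\tag{2.3.1}$$
The DAHA $\mathbf H_c$ is the subalgebra obtained by restricting $\lambda$ to $X_0\oplus\mathbb Z\delta$. A module over either algebra is *spherical* if it is generated by a common eigenvector $v$ of the $x_\lambda$ such that
$$t_iv=tv\quad(i\ne0),\qquad x_\lambda v=q^{\lambda(p_c)}v=t^{2\lambda\cdot\check\rho}v\quad(\lambda\in X_0).\tag{2.3.2}$$

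For $p\in Wp_c$, the *weight space at $p$* of an $\hat{\mathbf H}_c$-module is its generalized eigenspace for the character $x_\lambda\mapsto q^{\lambda(p)}$, $\lambda\in X$. Let $O_{h_c}$ be the category of finitely generated modules which are the sum of these weight spaces.

Assume that $c<0$. We recall the definition of the simple objects of $O_{h_c}$, normalized as in [VV, sec. 2.4, 2.5]. Let $\tilde s$ be the element of the maximal torus of the affine Kac–Moody group such that $\lambda(\tilde s)=q^{-\lambda(p_c)}$ for $\lambda\in X$. Put $h_c=(\tilde s,t)$. In [VV] this element and its inverse share the name $h_c$. Another choice of its central coordinate would only rescale $x_{\omega_0}$.

Let $\dot{\mathcal N}$ be the set of pairs $(\nu,\mathfrak b)$, where $\mathfrak b$ is an Iwahori subalgebra and $\nu$ lies in its pronilpotent radical. The element $h_c$ acts by $\operatorname{ad}\tilde s$ on $\mathfrak b$ and by $t^{-2}\operatorname{ad}\tilde s$ on $\nu$. So it acts on the root space $\mathfrak g_\alpha$ by the scalar $q^{c-\alpha(p_c)}$.

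The fixed point set of $h_c$ has one connected component $\dot{\mathcal N}_p$ for each point $p=w^{-1}p_c$ of $Wp_c$. It is a vector bundle over the flag variety of the centralizer of $\tilde s$. Its fiber at the $w$-conjugate of the standard Iwahori subalgebra is
$$\bigoplus_{\beta>0,\ \beta(p)=c}\mathfrak g_{w\beta},\tag{2.3.3}$$
where $\beta$ runs over the positive affine roots. The projection $\pi_p:(\nu,\mathfrak b)\mapsto\nu$ is proper on $\dot{\mathcal N}_p$, and $R\pi_{p*}\mathbb C$ is a sum of shifts of simple perverse sheaves $\chi$. Let $L_{p,\chi}$ be the total multiplicity space of $\chi$ in it. The following is due to Vasserot [V, thm. 4.9, 7.6].

**2.3.4. Theorem.** *The simple objects of $O_{h_c}$ are the nonzero spaces $L_{h_c,\chi}=\bigoplus_pL_{p,\chi}$, with the action given by convolution. The weight space of $L_{h_c,\chi}$ at $p$ is $L_{p,\chi}$.*

By definition, $L_{h_c,0}$ is the module attached to the skyscraper sheaf at $\nu=0$.

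**2.3.5. Corollary.** *Let $c<0$. A simple object of $O_{h_c}$ with a nonzero weight space at a point $p\in\bar{\mathcal A}$ is isomorphic to $L_{h_c,0}$.*

*Proof :* For each positive affine root $\beta$ we have $\beta(p)\ge0>c$. So the space 2.3.3 is zero and the image of $\pi_p$ is $\{0\}$. Hence only the skyscraper sheaf at $0$ occurs in $R\pi_{p*}\mathbb C$. $\square$

### 2.4. From $\mathbf H''$ to $\mathbf H$

Let $M$ be a finite dimensional $\mathbf H''_c$-module. Linear functions act nilpotently on $M$, because they raise the eigenvalues of $E$ by $1$. One makes $M$ into an $\mathbf H_c$-module in two steps.

The first step is due to Cherednik, see [C, sec. 2.12.4]. Let the translation by $\mu\in Y_0$ act by $\exp(\mu)$. For $y\in V$ put
$$\xi_y=D_y+y\cdot p_c+c\sum_{a\in\Delta_0^+}(y\cdot\check a)\,b(\check a)\,(1-s_a),\qquad b(z)=\frac1{1-e^{-z}}-\frac1z.\tag{2.4.1}$$
This defines an action of the degenerate DAHA $\mathbf H'_c$. In other words, $W$ acts on $M$, the $\xi_y$ commute, and the algebra map $f\mapsto f(\xi)$ which sends $y$ to $\xi_y$ satisfies
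$$(s_i-1)\,f(\xi)=({}^{s_i}f)(\xi)\,(s_i-1)-(\vartheta_if)(\xi),\qquad\vartheta_if=(\alpha_i+c)\,\frac{f-{}^{s_i}f}{\alpha_i},\tag{2.4.2}$$
for $0\le i\le n$ and $f\in\mathbb C[V]$. By continuity 2.4.2 holds for entire functions $f$. The *weights* of $M$ are the joint eigenvalues $p\in V_{\mathbb C}$ of the $\xi_y$.

The second step is due to Lusztig, see [L, sec. 9]. Assume that the weights are *rational*, that is, that they lie in $\mathbb QY_0$. The function
$$g(z)=t\cdot\frac{q^{z+c}-1}{z+c}\cdot\frac z{q^z-1}$$
is holomorphic and nonzero at every rational number. Then $\mathbf H_c$ acts on $M$ by
$$x_\lambda=q^{\lambda(\xi)},\qquad t_i-t=g(\alpha_i(\xi))\,(s_i-1).\tag{2.4.3}$$

A finite dimensional $\mathbf H_c$-module *comes from $\mathbf H''_c$* if it is obtained in this way, up to a twist $x_\lambda\mapsto\sigma(\lambda)x_\lambda$, $\lambda\in X_0$, by a character $\sigma$ of the finite group $X_0/\mathbb Z\Delta_0$.

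**2.4.4. Lemma.** *(a) The algebras $\mathbf H''_c$ and $\mathbf H'_c$ have the same image in $\operatorname{End}(M)$.*

*Assume further that the weights of $M$ are rational.*

*(b) The formulas 2.4.3, with $\lambda\in X$, define an action of $\hat{\mathbf H}_c$.*

*(c) The algebras $\mathbf H_c$ and $\hat{\mathbf H}_c$ have the same image in $\operatorname{End}(M)$ as $\mathbf H''_c$.*

*(d) A vector satisfies 2.3.2 iff it is $W_0$-invariant and killed by all the $D_y$.*

*Proof :* Recall that a holomorphic function of commuting matrices is a polynomial in them. For (a), we recover $\mu$ as the logarithm of the unipotent operator $\exp(\mu)$, and then $D_y$ from 2.4.1.

For (b) only the relation 2.3.1 has to be checked. Take $f=q^\lambda$ in 2.4.2 and multiply on the left by $g(\alpha_i(\xi))$. The result is 2.3.1, because $q^c=t^{-2}$ gives
$$t-g(z)\,\frac{z+c}z=\frac{t-t^{-1}}{1-q^{-z}}.$$

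The map $z\mapsto q^z$ is injective on $\mathbb Q$ and its derivative does not vanish. So, for $\lambda\in X_0$, the operator $\xi_\lambda$ is a polynomial in $x_\lambda$. Since $g(\alpha_i(\xi))$ is invertible, we then recover $s_i$ from $t_i$. With (a), this proves (c).

For the same reasons, 2.3.2 holds iff $v$ is $W_0$-invariant and $\xi_yv=(y\cdot p_c)v$ for all $y$. By 2.4.1, on $W_0$-invariant vectors we have $\xi_y=D_y+y\cdot p_c$. This proves (d). $\square$

**2.4.5. Lemma.** *If $\mathbf L''_c$ is finite dimensional, then its weights lie in $Wp_c$, and one of them lies in $\bar{\mathcal A}$.*

*Proof :* By 2.4.2 the operator $s_i$ commutes with $f(\xi)$ whenever $f$ is $s_i$-invariant. So it maps the generalized eigenspace at $p$ into the sum of those at $p$ and $s_ip$. The vector $1$ has weight $p_c$, and it generates $\mathbf L''_c$ over $\mathbf H'_c$ by 2.4.4(a). This proves the first claim.

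By 2.2.2 we have $c<0$. Let $v\ne0$ be a homogeneous vector of top degree in $\mathbf L''_c$. It is killed by all linear functions. So, under 2.2.1, it is a multiple of the Dirac mass. Hence $v$ is fixed by $W_0$ and by the operators $\exp(\mu)$, that is, by $W$.

Let $K$ be the ideal $\{f\in\mathbb C[V]\,;\ f(\xi)v=0\}$. Its zero set $Z$ is a finite nonempty set of weights. Applying 2.4.2 to $v$ gives $\vartheta_iK\subset K$ for all $i$. Suppose that $p\in Z$ and $\alpha_i(p)<0$. Then $\alpha_i(p)+c\neq0$. So for $f\in K$ the equalities $f(p)=(\vartheta_if)(p)=0$ imply $f(s_ip)=0$. Thus $s_ip\in Z$.

Fix an interior point $o$ of $\bar{\mathcal A}$. If $\alpha_i(p)<0$ then $s_ip$ is strictly closer to $o$ than $p$ is. Therefore a point of $Z$ at minimal distance from $o$ lies in $\bar{\mathcal A}$. $\square$

In particular, if $\mathbf L''_c$ is finite dimensional then its weights are rational. Let $\mathbf L_c$ be the $\mathbf H_c$-module obtained from it by 2.4.3.

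### 2.5. Classification

We can now prove [VV, thm. 2.8.1].

**2.5.1. Theorem.** *(a) Suppose that $k<0$ and $m\in\mathrm{EN}$. Then the simple $\hat{\mathbf H}_c$-module $L_{h_c,0}$ is finite dimensional and spherical, and $L_{h_c,0}\simeq\mathbf L_c$ over $\mathbf H_c$.*

*(b) Conversely, let $M$ be a finite dimensional simple spherical $\mathbf H_c$-module coming from $\mathbf H''_c$. Then $k<0$, $m\in\mathrm{EN}$, and $M\simeq L_{h_c,0}$ over $\mathbf H_c$.*

*Proof :* (a) By 2.2.2 the module $\mathbf L''_c$ is finite dimensional. By 2.4.4(b) the action of $\mathbf H_c$ on $\mathbf L_c$ extends to $\hat{\mathbf H}_c$. By 2.4.4(c),(d) the resulting module is simple and spherical, with generator the $\xi$-eigenvector $1$. By 2.4.5 it belongs to $O_{h_c}$ and has a nonzero weight space at a point of $\bar{\mathcal A}$. So it is isomorphic to $L_{h_c,0}$ by 2.3.5.

(b) Let $M$ be obtained from the $\mathbf H''_c$-module $M''$ and the twist $\sigma$. Let $v\neq0$ satisfy 2.3.2. Then $M''$ has a weight $p$ such that $\sigma(\lambda)=q^{\lambda(p_c-p)}$ for all $\lambda\in X_0$. Since $p$ is rational and $\sigma$ has finite order, we get $p=p_c$ and $\sigma=1$.

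By 2.4.4(c),(d) the module $M''$ is simple, and $v$ is $W_0$-invariant and killed by all the $D_y$. So $M''\simeq\mathbf L''_c$ and $M\simeq\mathbf L_c$. Now 2.2.2 gives $k<0$ and $m\in\mathrm{EN}$, and the last claim follows from (a). $\square$

**2.5.2. Remarks.** (a) The proof of 2.2.2 never uses that $\Delta_0$ is crystallographic. So it applies to every irreducible finite Coxeter group, and it reproves the equal parameter criterion of [E2] in that generality.

(b) That $L_{h_c,0}$ has a nonzero weight space in the closed fundamental alcove is noted in [VV, rem. 3.4.3]. Here this weight is used to recognize the module. The operator $x_{\omega_0}=q^{-|\xi|^2/2}$ in 2.4.4(b) is Cherednik's Gaussian, see [C].
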